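\documentclass[11pt,a4paper]{article}

\usepackage{amsfonts,amsmath}
\usepackage{enumerate}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\newenvironment{proof}[1][Proof]{\noindent\textit{#1.} }{\ \rule{0.5em}{0.5em}\medskip}

\def\R{\mathbb{R}}
\def\L{\mathbb{L}}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title{Semiparametric mixtures of symmetric distributions:\\ a short proof of asymptotic normality}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Butucea and Vandekerkhove introduced a Fourier contrast estimator for the proportion and the two locations in a mixture of two shifts of an unknown symmetric density. Their main theorem states that it is asymptotically normal at rate $\sqrt n$. We give a short, self-contained proof of this theorem. Identifiability is read off the phase of the mixing law. The limit law follows from one first-order expansion, because the empirical contrast is a squared norm up to a term bounded by a constant times $1/n$. The proof uses no second derivative and no theory of $U$-statistics. It needs neither smoothness of the density nor a rate for the truncation parameter, and it includes the invertibility of the matrix appearing in the limiting covariance.
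\end{abstract}

\noindent{\bf AMS 2000 subject classifications.} Primary 62G05, 62G20; secondary 62E10.\\
\noindent{\bf Key words and phrases.} Asymptotic normality, empirical characteristic function, identifiability, minimum distance, phase function, two-component mixture.

\section{Introduction}

Let $X_1,X_2,\ldots$ be independent observations with probability density function (pdf)
\begin{equation}\label{model}
g(x)=p_0f(x-\alpha_0)+(1-p_0)f(x-\beta_0),\qquad x\in\R,
\end{equation}
where $\theta_0=(p_0,\alpha_0,\beta_0)$ is unknown and $f$ is an unknown even pdf. Bordes, Mottelet \& Vandekerkhove (2006) (BMV for short) and Hunter, Wang \& Hettmansperger (2007) (HWH for short) showed that this model is identifiable when $0<p_0<1/2$ and $\alpha_0\neq\beta_0$. Both papers estimate $\theta_0$ from the empirical distribution function. Theorem 4 in HWH gives asymptotic normality, assuming a positive definite Hessian and two equicontinuity conditions.

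Butucea \& Vandekerkhove (2014) (BV for short) built a contrast on the fact that the Fourier transform of $f$ is real. Their main result, Theorem 3, is a central limit theorem for its minimizer. (All our references to BV concern the 2011 arXiv version.) Their proof takes identifiability from BMV, where it is obtained by distinguishing cases. It bounds the bias and the variance of the contrast, which is a $U$-statistic, and gets consistency by a covering argument. It then splits the gradient into a linear and a degenerate part, and controls the Hessian by Lipschitz bounds on second derivatives. The limit of the Hessian is inverted without a proof that it is nonsingular.

Later work on related models follows a similar route. Butucea, Ngueyep Tzoumpe \& Vandekerkhove (2017) use the same splitting of the gradient in a regression model. Gassiat \& Rousseau (2016) study the gradient and the Hessian of a Fourier contrast for dependent labels. Lacour \& Pham Ngoc (2021) obtain the analogous theorem on the circle, with invertibility of the Hessian as a hypothesis.

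In this paper we prove the theorem of BV, for the same estimator and under weaker assumptions, from three observations.
\begin{enumerate}[i)]
\item The phase of the characteristic function of the mixing law is a linear function plus a periodic one. Its slope at infinity, the amplitude of its periodic part and its slope at zero give the three parameters in turn. This replaces the identifiability theorem of BMV.
\item Restoring the diagonal terms turns the $U$-statistic into the squared norm of a residual. This changes the contrast and its gradient by $O(1/n)$ for every sample, so no decomposition of a $U$-statistic is needed.
\item At $\theta_0$ the residual is centered at every frequency. It is therefore enough to expand the residual, rather than the gradient of the contrast. No Hessian appears, and the truncation creates no bias to be balanced.
\end{enumerate}
The only limit theorems we use are the strong law of large numbers, Slutsky's lemma and the central limit theorem for bounded i.i.d.\ vectors in $\R^3$.

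Two of these ideas have precedents. Expanding the residual inside the first-order condition is the classical device of the generalized method of moments, see Hansen (1982) and Newey \& McFadden (1994). Estimators minimizing the norm of a Hilbert-valued residual are studied in general by Millar (1984) and Carrasco \& Florens (2000). The invariance of the phase under symmetric noise is the basis of the deconvolution method of Delaigle \& Hall (2016). No result of these papers, or of BMV, HWH or BV, is used below.

Section 2 recalls the contrast and the estimator, and settles identifiability. Section 3 states the asymptotic results and Section 4 proves them. The kernel estimation of $f$, a separate topic in BV, is not discussed here.

\section{Estimation procedure}

As in BV, $\theta_0$ lies in a compact subset $\Theta$ of $\{(p,\alpha,\beta):0<p<1/2,\ \alpha\ne\beta\}$. Let $P<1/2$ be the largest value of $p$ on $\Theta$. For $\theta=(p,\alpha,\beta)$ we put $q=1-p$ and $d=\alpha-\beta$. A dot denotes the gradient in $\theta$, written as a column, and $\|\cdot\|$ is the Euclidean norm.

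The function $f^*(u)=\int e^{iux}f(x)dx$ is real and continuous, and $f^*(0)=1$. Model (\ref{model}) reads $g^*(u)=M(\theta_0,u)f^*(u)$, where
$$
M(\theta,u)=pe^{iu\alpha}+qe^{iu\beta}=e^{iu\beta}\,(q+pe^{iud}).
$$
As $u$ varies, the last factor describes the circle of center $q$ and radius $p<q$, which lies in the right half-plane. Hence $|M|\geq1-2P$ and $M=|M|e^{i\varphi}$, where the phase
$$
\varphi(\theta,u)=\beta u+\arctan\frac{p\sin(ud)}{q+p\cos(ud)}
$$
is real analytic in $u\in\R$. The residual is
\begin{equation}\label{m}
m(\theta,u):=\im\frac{g^*(u)}{M(\theta,u)}
=f^*(u)\,\frac{|M(\theta_0,u)|}{|M(\theta,u)|}\,\sin\big(\varphi(\theta_0,u)-\varphi(\theta,u)\big).
\end{equation}
In particular $m(\theta_0,\cdot)=0$. We write $\dot m_0(u)=\dot m(\theta_0,u)$.

\begin{theorem}\label{ident}
Let $\theta\in\Theta$ and $v\in\R^3$.
\begin{enumerate}[i)]
\item If $m(\theta,\cdot)$ vanishes in a neighborhood of $0$, then $\theta=\theta_0$.
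\item If $v^\top\dot m_0$ vanishes in a neighborhood of $0$, then $v=0$.
\end{enumerate}
\end{theorem}

\begin{proof}
i) For $u$ near $0$, both phases in (\ref{m}) are small and $f^*(u)\neq0$. So the two phases agree near $0$, and then on $\R$ by analyticity. But the phase determines $\beta$, $p$ and $d$ in turn:
$$
\lim_{u\to\infty}\frac{\varphi(\theta,u)}{u}=\beta,\qquad
\max_{u\in\R}\,\{\varphi(\theta,u)-\beta u\}=\arcsin\frac{p}{1-p},\qquad
\frac{\partial\varphi}{\partial u}(\theta,0)=\beta+pd.
$$
The middle value is the angle of the tangent from the origin to the circle above.

ii) Here $p,q,d,\alpha,\beta$ and $M$ are taken at $\theta_0$. We have
\begin{equation}\label{Mdot}
\dot M=\begin{pmatrix}e^{iu\alpha}-e^{iu\beta}\\ iupe^{iu\alpha}\\ iuqe^{iu\beta}\end{pmatrix},
\qquad
\dot m_0=-\frac{f^*}{|M|^2}\im(\dot M\,\overline M)
=-\frac{f^*}{|M|^2}\begin{pmatrix}\sin(ud)\\ up\,(p+q\cos(ud))\\ uq\,(q+p\cos(ud))\end{pmatrix}.
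\end{equation}
Thus
$$
v_1\sin(ud)+(p^2v_2+q^2v_3)\,u+pq\,(v_2+v_3)\,u\cos(ud)=0
$$
near $0$, and again on all of $\R$. Taking $u=\pi/d$ and $u=2\pi/d$ gives $p^2v_2+q^2v_3=0$ and $v_2+v_3=0$. Since $p^2\ne q^2$, we get $v_2=v_3=0$, and then $v_1=0$.
\end{proof}

Let $W$ be a probability measure on $\R$ whose support contains a neighborhood of $0$. The contrast of BV is
$$
S(\theta)=\int m(\theta,u)^2\,dW(u),\qquad\theta\in\Theta.
$$
A continuous function that vanishes $W$-almost everywhere vanishes near $0$. By Theorem~\ref{ident}~i), $\theta_0$ is therefore the only zero of $S$.

\subsection{Contrast minimization for the Euclidean parameter}

Let $h=h_n>0$ and let $\chi_n$ be the indicator function of $[-1/h,1/h]$. Put
$$
Y_k(\theta,u)=\im\frac{e^{iuX_k}}{M(\theta,u)},\qquad\mbox{so that}\qquad E[Y_k(\theta,u)]=m(\theta,u).
$$
For $n\ge2$, the estimator $\hat\theta_n$ is any measurable minimizer over $\Theta$ of
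\begin{equation}\label{Sn}
S_n(\theta)=\frac1{n(n-1)}\sum_{1\le j\neq k\le n}\int\chi_n(u)\,Y_j(\theta,u)\,Y_k(\theta,u)\,dW(u).
\end{equation}
This is exactly the estimator of BV, who write it with $Z_k=2iY_k$ and $J=2im$.

Introduce the empirical characteristic function and the empirical residual
$$
g_n^*(u)=\frac1n\sum_{k=1}^ne^{iuX_k},\qquad
m_n(\theta,u)=\frac1n\sum_{k=1}^nY_k(\theta,u)=\im\frac{g_n^*(u)}{M(\theta,u)}.
$$
Adding and subtracting the terms $j=k$ in (\ref{Sn}) gives
\begin{equation}\label{square}
\frac{n-1}{n}\,S_n(\theta)=\int\chi_n\,m_n(\theta,\cdot)^2\,dW-R_n(\theta),\qquad
R_n(\theta)=\frac1{n^2}\sum_{k=1}^n\int\chi_n\,Y_k(\theta,\cdot)^2\,dW.
\end{equation}

\section{Main results}

The following assumption is in force from now on.

\medskip
\noindent{\bf Assumption A} We have $\int u^2\,dW(u)<\infty$, and $h\to0$ as $n\to\infty$.
\medskip

By (\ref{Mdot}) and Assumption A, the Gram matrix $\Gamma=\int\dot m_0\,\dot m_0^\top\,dW$ is well defined. It is positive definite by Theorem~\ref{ident}~ii), since $v^\top\Gamma v=\int(v^\top\dot m_0)^2dW$ and $\dot m_0$ is continuous.

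\begin{theorem}\label{cons}
As $n\to\infty$, $\hat\theta_n\to\theta_0$ almost surely.
\end{theorem}

\begin{theorem}\label{NA}
Let $\theta_0$ be an interior point of $\Theta$, and set
\begin{gather*}
\mathcal I=-\frac12\int\dot J(\theta_0,u)\,\dot J(\theta_0,u)^\top dW(u),\\
U_k=\int Z_k(\theta_0,u)\,\dot J(\theta_0,u)\,dW(u),\qquad V=\frac14E(U_1U_1^\top).
\end{gather*}
Then $\mathcal I=2\Gamma$ is invertible and
$$
\sqrt n\,(\hat\theta_n-\theta_0)=\mathcal I^{-1}\frac1{2\sqrt n}\sum_{k=1}^nU_k+o_P(1)
\ \stackrel{d}{\longrightarrow}\ N\big(0,\,\mathcal I^{-1}V\mathcal I^{-1}\big).
$$
\end{theorem}

\noindent{\it Discussion.} These results contain Theorems 2 and 3 of BV. There, $W$ is absolutely continuous with support $\R$ and has a third moment, $f$ lies in a Sobolev ball of some smoothness $s>0$, and $h=o(n^{-1/(4s)})$ is required for the limit law. Here $f$ is any even pdf and $h$ may tend to zero at any speed.

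Two points in the statement of BV need comment. First, their covariance is printed as $\mathcal I^{-1}V\mathcal I$. This is a misprint, as their own proof leads to $\mathcal I^{-1}V\mathcal I^{-1}$. Second, they leave implicit that $\theta_0$ is interior, and use it when they write $\dot S_n(\hat\theta_n)=0$. Some such condition is needed: if $\theta_0$ lies on a face of a box $\Theta$, then $\hat\theta_n-\theta_0$ is confined to a half-space. The rate $\sqrt n$ nevertheless holds at every $\theta_0\in\Theta$, see the remark closing Section 4.

\section{Auxiliary results and Proofs}

We write $\|\cdot\|_W$ for the norm of $\L_2(W)$, for scalar or vector functions, and put $C=2/(1-2P)^2$. The first part of the next lemma is the elementary part of Lemma 1 in BV. We state it on a convex set containing $\Theta$.

\begin{lemma}\label{aux}
\begin{enumerate}[i)]
\item For $\theta\in[0,P]\times\R^2$ and $u\in\R$, the functions $Y_k$, $m_n$ and $m$ are bounded by $C$, and their gradients by $C(1+|u|)$. Consequently $0\le R_n\le C^2/n$ and $\|\dot R_n\|\le 2C^2n^{-1}\int(1+|u|)\,dW(u)$.
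\item There is an event $\Omega_0$ of probability one on which $g_n^*(u)\to g^*(u)$ for $W$-almost all $u$.
\end{enumerate}
\end{lemma}

\begin{proof}
i) Each of the three functions is $\im(z/M)$ for some $z$ with $|z|\le1$ not depending on $\theta$. Its gradient is $-\im(z\dot M/M^2)$. Now use $|M|\ge1-2P$ and $\|\dot M\|\le2+|u|$. These bounds also justify differentiating under the integrals in (\ref{square}).

ii) Apply the strong law of large numbers for each $u$, then Fubini's theorem.
\end{proof}

\begin{proof}[Proof of Theorem \ref{cons}]
Fix an outcome in $\Omega_0$, and a subsequence along which $\hat\theta_n$ converges to some $\theta\in\Theta$. Along it, $\chi_n(u)m_n(\hat\theta_n,u)^2\to m(\theta,u)^2$ for $W$-almost all $u$. By (\ref{square}) and bounded convergence, $S_n(\hat\theta_n)\to S(\theta)$. In the same way $S_n(\theta_0)\to S(\theta_0)=0$. Since $S_n(\hat\theta_n)\le S_n(\theta_0)$, we get $S(\theta)=0$, that is $\theta=\theta_0$. As $\Theta$ is compact, the whole sequence converges to $\theta_0$.
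\end{proof}

\begin{proof}[Proof of Theorem \ref{NA}]
Put $\delta_n=\sqrt n\,(\hat\theta_n-\theta_0)$ and $\xi_n(u)=\sqrt n\,m_n(\theta_0,u)$. For each $u$, the variables $Y_k(\theta_0,u)$ are independent, centered and bounded by $C$. Hence
\begin{equation}\label{xi}
E\|\xi_n\|_W^2\le C^2 .
\end{equation}

\noindent{\bf Step 1.} We expand the residual. Let
$$
a_n(u)=\chi_n(u)\,\dot m_n(\hat\theta_n,u),\qquad
b_n(u)=\int_0^1\dot m_n\big(\theta_0+t(\hat\theta_n-\theta_0),u\big)\,dt,
$$
so that
\begin{equation}\label{lin}
\sqrt n\,m_n(\hat\theta_n,u)=\xi_n(u)+b_n(u)^\top\delta_n .
\end{equation}
For fixed $u$, the vector $\dot m_n(\theta,u)=-\im(g_n^*\dot M/M^2)$ is a continuous function of the pair $(g_n^*(u),\theta)$. On $\Omega_0$ we have $\hat\theta_n\to\theta_0$, so $a_n$ and $b_n$ tend to $\dot m_0$ at $W$-almost every $u$. Both are bounded by $C(1+|u|)$, which belongs to $\L_2(W)$. By dominated convergence,
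\begin{equation}\label{ab}
\|a_n-\dot m_0\|_W\to0\qquad\mbox{and}\qquad\Gamma_n:=\int a_nb_n^\top\,dW\to\Gamma\qquad\mbox{almost surely.}
\end{equation}

\noindent{\bf Step 2.} Almost surely, $\hat\theta_n$ is interior to $\Theta$ for all large $n$, and then $\dot S_n(\hat\theta_n)=0$. By (\ref{square}), this equation reads $\int a_n\,m_n(\hat\theta_n,\cdot)\,dW=\frac12\dot R_n(\hat\theta_n)$, and its right-hand side is $O(1/n)$ by Lemma~\ref{aux}. Multiplying by $\sqrt n$ and inserting (\ref{lin}), we obtain
$$
\Gamma_n\delta_n+\int a_n\,\xi_n\,dW\to0\qquad\mbox{almost surely.}
$$
By the Cauchy--Schwarz inequality, replacing $a_n$ by $\dot m_0$ in this integral changes it by at most $\|a_n-\dot m_0\|_W\|\xi_n\|_W$. This is $o_P(1)$ by (\ref{xi}) and (\ref{ab}). Since $U_k=-4\int Y_k(\theta_0,\cdot)\,\dot m_0\,dW$, we have shown that
$$
2\Gamma_n\delta_n=-2\int\dot m_0\,\xi_n\,dW+o_P(1)=\frac1{2\sqrt n}\sum_{k=1}^nU_k+o_P(1).
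$$
The vectors $U_k/2$ are i.i.d., bounded and centered, with covariance matrix $V$. Moreover $2\Gamma_n$ converges almost surely to the invertible matrix $2\Gamma=\mathcal I$. The central limit theorem and Slutsky's lemma finish the proof.
\end{proof}

\noindent{\it Remark.} The bound (\ref{xi}) and Step 1 do not require $\theta_0$ to be interior, and they give $\sqrt n$-consistency at every $\theta_0\in\Theta$. Indeed, $S_n(\hat\theta_n)\le S_n(\theta_0)$, together with (\ref{square}) and (\ref{lin}), implies
$$
\|\chi_n(\xi_n+b_n^\top\delta_n)\|_W^2\le\|\xi_n\|_W^2+C^2 .
$$
By (\ref{xi}) and the triangle inequality, $\delta_n^\top\big(\int\chi_nb_nb_n^\top dW\big)\delta_n=O_P(1)$. As in (\ref{ab}), the matrix in parentheses tends almost surely to the positive definite matrix $\Gamma$. Hence $\delta_n=O_P(1)$.

\end{document}
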